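# Percolation on random graphs with arbitrary degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an error $o_p(n)$, the order of the largest component after bond percolation on a uniformly random simple graph with given degrees. No condition is imposed on the moments of the degrees, the maximum degree or the density, and the percolation probability may depend on $n$. Only two degenerate situations are excluded, and in both the order need not be concentrated. We also extend Janson's results on site percolation and the $k$-core to degrees that are not uniformly integrable. One ingredient is a lower bound on the number of graphs with given degrees, conjectured by Mehrdad.

## 1. Introduction

Let $d_1\ge\dots\ge d_n$ be a graphical sequence depending on $n$. Put $2m=\sum d_i$ and $\bar d=2m/n$. Let $G$ be a uniformly random simple graph with these degrees. Form $G_\pi$ by declaring each edge *open* independently with probability $\pi=\pi_n\in(0,1]$ and keeping the open edges. Let $C_1\ge C_2$ be the orders of the two largest components of $G_\pi$.

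### Previous results

Janson [9, Theorems 3.5 and 3.9], following [4, 6], found the limiting size of the giant component for site and bond percolation with fixed $\pi$. He assumed that the degree of a random vertex converges in law and in mean and, for simple graphs, that $\sum d_i^2=O(n)$. He treated the $k$-core under the same assumptions. Bollobás and Riordan [3] removed the second moment condition for the giant component:

> **(BR)** Suppose that the degree of a random vertex converges in law to $D$, that $\bar d\to\mathbb ED<\infty$, and that $\mathbb P(D\ge3)>0$. Let $g(z)=\mathbb Ez^D$ and fix $\pi\in(0,1]$. Then $C_1/n\to1-g(\zeta)$ in probability, where $\zeta$ is the least root in $[0,1]$ of $z=1-\pi+\pi g'(z)/g'(1)$. The limit is continuous in $\pi$.

This still requires uniformly integrable degrees. Without that assumption, the following is known.

- Joos, Perarnau, Rautenbach and Reed [11] give a criterion, for arbitrary degrees, for $G$ itself to have a giant component.
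- Fountoulakis, Joos and Perarnau [7] give a rough criterion for $G_\pi$ to have one when $\bar d=O(1)$.
- Lichev, Mitsche and Perarnau [12] prove threshold results for dense sequences, and note that they are far from a classification.

Apart from special families such as regular sequences, I know of no earlier formula for $C_1$ outside the range of (BR).

### New results

The *maximum entropy matrix* $P=(p_{ij})$ [1, 5] is the unique maximiser of
$$-\sum_{i<j}\big(p_{ij}\log p_{ij}+(1-p_{ij})\log(1-p_{ij})\big)$$
over symmetric matrices with entries in $[0,1]$, zero diagonal and row sums $d_i$.

Call the degree sequences *sparse convergent* if $\bar d=O(1)$, the degree of a random vertex converges in law to some $D$, and the limits
$$a_h=\lim_n \frac{d_h}n\quad(h\ge1),\qquad \sigma=\lim_{K\to\infty}\lim_n\frac1n\sum_{u,v:\ d_u,d_v\le K}p_{uv}$$
exist. Every sequence with $\bar d=O(1)$ has such a subsequence. Put $\lambda=\mathbb ED$ and $a_0=\lambda-\sum_{h\ge1}a_h$. We shall see that $0\le\sigma\le a_0$.

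We define $R$ and $X$ jointly with $D$. For a typical vertex, they will count the neighbours of sublinear degree and of bounded degree respectively. If $a_0=0$, put $R=X=0$. If $a_0>0$, let
$$J=\max\Big\{k\ge0:\ \sum_{1\le h\le k}a_h=\mathbb E\min(D,k)\Big\},\qquad D'=(D-J)_+ .$$
For summable weights $w_h\ge0$ $(h>J)$, let $T\subset\{J+1,J+2,\dots\}$ be a random finite set with
$$\mathbb P(T=A\mid D)\ \propto\ (D')_{|A|}\prod_{h\in A}w_h, \tag{1.1}$$
where $(x)_s$ is the falling factorial. By Lemma 6, exactly one $w$ gives $\mathbb P(h\in T)=a_h$ for all $h>J$. With this $w$, put $R=D'-|T|$ and $X\sim\mathrm{Bi}(R,\sigma/a_0)$. If $d_1=o(n)$, this is just $X\sim \mathrm{Bi}(D,\sigma/\lambda)$.

Finally, let
$$F(z)=\mathbb E\big[(1-\pi)^{D-X}z^X\big],\qquad \chi=1-F(\zeta),$$
where $\zeta$ is the least root in $[0,1]$ of $\sigma(z-1+\pi)=\pi F'(z)$.

**Theorem 1.** In each of the following cases $C_2=o_p(n)$.

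**(a)** If $\pi\bar d\to\infty$, then $C_1=\sum_i\big(1-(1-\pi)^{d_i}\big)+o_p(n)$.

**(b)** If $\pi\bar d=O(1)$ and $\pi\to0$, then $C_1=\sum_i\rho_i+o_p(n)$, where $\rho$ is the largest solution in $[0,1]^n$ of
$$\rho_i=1-\exp\Big(-\pi\sum_jp_{ij}\rho_j\Big).$$

**(c)** Let the degrees be sparse convergent and let $\pi_n\to\pi>0$. Assume:

1. if $a_2>0$, then $\#\{i:d_i\ge2\}\to\infty$;
2. if $\pi=1$, then $\liminf \frac1n\sum_{i:d_i\ne2}d_i>0$.

Then $C_1=\chi n+o_p(n)$.

Every sequence of pairs $(d,\pi)$ has a subsequence in one of the three regimes, so conditions 1 and 2 are the only restrictions. Neither can be dropped. Indeed $C_1/n$ is not concentrated for the degrees $(n/4,n/4,1,\dots,1)$ with $\pi=1/2$ (see [7]), nor for 2-regular graphs with $\pi=1$. Under Janson's hypotheses $\sigma=\lambda$ and $X=D$, and $\chi$ is his limit.

**Theorem 2.** Suppose that $d_1=o(n)$ and that $\pi$ is fixed.

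**(a)** Keep each *vertex* independently with probability $\pi\in(0,1)$. The largest component has order $\pi\sum_i(1-(1-\pi)^{d_i})+o_p(n)$ if $\bar d\to\infty$, and $\pi\chi n+o_p(n)$ if the degrees are sparse convergent.

**(b)** Let the degrees be sparse convergent with $\lambda>0$. Let $k\ge2$, $\theta=\sigma/\lambda$ and $D_p\sim\mathrm{Bi}(D,p)$. Let $\hat p$ be the largest zero in $[0,1]$ of
$$\Psi(p)=\pi\theta\,\mathbb E[D_p;D_p\ge k]+\pi(1-\theta)\lambda p-\lambda p^2 .$$
If $\hat p=0$, or $\Psi>0$ on some interval $(\hat p-\varepsilon,\hat p)$, then the $k$-core of $G_\pi$ has $n\,\mathbb P(D_{\hat p}\ge k)+o_p(n)$ vertices.

Let $N$ be the number of graphs with degrees $d_i$. Let $\vec N$ be the number of loopless digraphs in which each vertex $i$ has in- and out-degree $d_i$.

**Theorem 3.** For every sequence $d$ with even sum, $N\ge 2^{-n}\sqrt{\vec N}\,\prod_i(1+d_i)^{-1}$.

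This proves the main conjecture of Mehrdad [14], that $N\ge\sqrt{\vec N}e^{-O(n\log(2+m/n))}$. He proved it with an extra factor $\log n$ in the exponent, which would be too weak for our use.

**Examples.** Let all degrees be 3, except for $n/t$ vertices of degree $t$. Then $\sigma=9/4$ if $1\ll t\ll\sqrt n$, but $\sigma=2$ if $\sqrt n\ll t\ll n$. So the limiting degree law and average degree do not determine the giant.

For the degrees $(\xi n,3,\dots,3)$ with $0<\xi<1$, the authors of [7] ask about the behaviour of $C_1$ near $\pi=1/2$. Here $\sigma=3-\xi$ and $F(z)=(1-\xi)z^3+\xi(1-\pi)z^2$. The root $\zeta$ is simple, so $\chi$ is analytic in $\pi\in(0,1)$. At $\pi=1/2$ we get $\chi\sim\sqrt{3\xi}$ as $\xi\to0$.

**Notation.** $\mathcal G(Q)$ is the random graph with independent edges of probabilities $q_{ij}$. The open and closed neighbourhoods of $v$ in $G$ are $N(v)$ and $N[v]$. An event is *exponentially likely* if it has probability $1-e^{-\Omega(n)}$, and holds *whp* if it has probability $1-o(1)$.

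## 2. Counting graphs

The comparison by alternate colourings and the switch in Step 2 appear in [14]. The gain comes from using the BEST theorem in Step 1 and from encoding all the switches by one matching.

**Proof of Theorem 3.** Let $W$ range over symmetric $\{0,1,2\}$-matrices with zero diagonal and row sums $2d_i$. Let $W_1$ be the graph of entries equal to 1. It has even degrees and an even number of edges.

Let $\mathrm{eo}(W)$ count the Eulerian orientations of $W_1$. Let $\mathrm{bc}(W)$ count its *balanced* red/blue edge colourings, those with equal red and blue degree at each vertex. Adding a digraph to its reverse, or adding two graphs, gives
$$\vec N=\sum_W\mathrm{eo}(W),\qquad N^2=\sum_W\mathrm{bc}(W).$$
Call $W$ *good* if every component of $W_1$ has an even number of edges.

*Step 1: if $W$ is good, then $\mathrm{eo}(W)\le \mathrm{bc}(W)\prod_i(1+d_i)$.* Both counts are multiplicative over components. Consider a nontrivial component, with degrees $2k_i$, and count its Euler tours that start with a fixed edge $e_0$, in either direction. By the BEST theorem, each Eulerian orientation has at least $\prod(k_i-1)!$ such tours.

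Colouring a tour alternately gives a balanced colouring with $e_0$ red, and half of all balanced colourings have $e_0$ red. The tour is determined by this colouring, the direction of $e_0$, and a bijection between red and blue edges at each vertex. Hence $\mathrm{eo}\cdot\prod(k_i-1)!\le \mathrm{bc}\cdot\prod k_i!$. Now use $k_i\le d_i$.

*Step 2: reduction to good matrices.* The components of $W_1$ with an odd number of edges are even in number. Pair them up.

Each component in a pair has a closed walk of odd length. By adding back-and-forth steps, take such walks $(u_t)$ and $(v_t)$ of the same odd length. The entries $W(u_t,v_t)\in\{0,2\}$ cannot alternate all the way round. So there are edges $uu'$ and $vv'$ in the two components with $W(u,v)=W(u',v')=:c$.

Give $uu'$ and $vv'$ the value $c$, and give $uv$ and $u'v'$ the value 1. This preserves row sums. Eulerian graphs have no bridges, so it merges the two components into one with an even number of edges. Half of the old Eulerian orientations direct $uu'$ and $vv'$ oppositely, and these inject into the new ones: replace $u\to u'$, $v'\to v$ by $u\to v$, $v'\to u'$, or the reverse.

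Doing this for all pairs gives a good $W'$ with $\mathrm{eo}(W)\le2^n\mathrm{eo}(W')$. The new edges form a matching in $W_1'$, and $W'$ together with this matching determines $W$. Indeed, deleting the two new edges of a merged component splits it into two connected pieces, which identifies $uu'$ and $vv'$. As $W_1'$ has at most $\prod(1+2d_i)$ matchings,
$$\vec N\le2^n\prod_i(1+2d_i)(1+d_i)\,N^2\le4^n\prod_i(1+d_i)^2N^2.\qquad\square$$

Let $\mathsf S$ be the maximum entropy attained by $P$. For $x\in(0,\infty)^n$ and $i\ne j$, put
$$p^x_{ij}=\frac{x_ix_j}{1+x_ix_j},\qquad f(x)=\sum_{i<j}\log(1+x_ix_j)-\sum_i d_i\log x_i .$$
Lagrange duality gives $\inf f=\mathsf S$. Direct computation gives $f(x)-\mathsf S=\sum_{i<j}\mathrm{KL}(p_{ij}\|p^x_{ij})$, where KL denotes relative entropy. Hence
$$P\text{ is a limit of matrices }p^x. \tag{2.1}$$
Under $\mathcal G(p^x)$, each graph with degrees $d$ has probability $e^{-f(x)}$. So under $\mathcal G(P)$ it has probability $e^{-\mathsf S}$.

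Gurvits's bound for 0–1 matrices [8], in the form given in [14, Theorem 6.1], states that $\vec N\ge e^{2\mathsf S}(7e)^{-n}\prod(1+d_i)^{-1}$ for graphical $d$. With Theorem 3 and the AM–GM inequality, this shows:
$$G\text{ is }\mathcal G(P)\text{ conditioned on an event of probability at least }\big(9(1+\bar d)^{3/2}\big)^{-n}. \tag{2.2}$$

## 3. Proof of Theorem 1(a)

First consider percolation on any fixed graph with $n$ vertices. Let $\mathcal C(a)$ be the open component of $a$. A *cross edge* is an edge whose ends lie in different open components.

Let $A_e$ be the event that no open path avoiding $e$ joins the ends of $e$. It holds whenever $e$ is a cross edge, and $\pi\mathbb P(A_e)$ is the probability that $e$ is an open bridge. There are at most $n$ bridges, so
$$\mathbb E\,\#\{\text{cross edges}\}\le n/\pi. \tag{3.1}$$

Let $Z_a$ count the ordered open edges $(b,b')$ with $b\in N(a)\setminus\mathcal C(a)$. We claim that
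$$\mathbb EZ_a\le3n. \tag{3.2}$$
The event $\{b,b'\notin\mathcal C(a)\}$ does not depend on the state of $bb'$. Also, either $bb'$ is a cross edge or $b'\in\mathcal C(b)$. So (3.1) gives
$$\mathbb EZ_a=\pi\sum_{b\in N(a)}\sum_{b'\in N(b)}\mathbb P\big(b,b'\notin\mathcal C(a)\big)\le2n+\pi\,\mathbb E\sum_{b\in N(a)\setminus\mathcal C(a)}|\mathcal C(b)|.$$
Condition on the open components $\mathcal C$ of the graph with $a$ removed, and put $t_{\mathcal C}=|\mathcal C\cap N(a)|$. The last term becomes $\sum_{\mathcal C}\pi t_{\mathcal C}(1-\pi)^{t_{\mathcal C}}|\mathcal C|\le n$. This proves (3.2).

If $v$ is not isolated in the open graph, let $v'$ be its least open neighbour. Condition on the states of the edges at $v$. Then $Z_{v'}$ is at most the corresponding quantity in the graph with $v$ removed. So its conditional mean is also at most $3n$.

Now let $G$ be random. Call two ordered open edges $(a,a')$, $(b,b')$ *switchable* if they lie in different open components and $ab,a'b'\notin G$. Replacing them by open edges $ab,a'b'$ preserves the degrees and the probability of the configuration. Afterwards the two new edges form an edge cut of the open graph.

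In any graph on $n$ vertices, at most $2n$ edges lie in cuts of size at most two. To see this, remove a maximal forest twice; the ends of each remaining edge are joined by three edge-disjoint paths in the original graph. So each configuration arises from at most $(4n)^2$ switches. Hence the expected number of switchable pairs is at most $16n^2$.

Let $E$ be the number of open edges. For non-isolated $v$, all but $Z_v+Z_{v'}$ of the ordered open edges outside $\mathcal C(v)$ are switchable with $(v,v')$. Therefore
$$\mathbb E\sum_{v\text{ non-isolated}}2\big(E-e(\mathcal C(v))\big)\le22n^2.$$
Let $U$ count the non-isolated vertices outside a component with the most edges. Each contributes at least $E$ to the sum, so $\mathbb E[UE]\le22n^2$. By Chebyshev's inequality $\mathbb P(E<\pi m/2)\le4/(\pi m)$. Thus
$$\mathbb EU\le \frac{96n}{\pi\bar d}. \tag{3.3}$$

Given $G$, the number of isolated vertices has mean $\sum(1-\pi)^{d_i}$ and variance at most $n+\sum\pi d_i(1-\pi)^{d_i}\le2n$. Together with (3.3), this proves (a). $\square$

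## 4. Proof of Theorem 1(b)

Put $Q=\pi P$. Then $\max q_{ij}\to0$ and $\sum q_{ij}=O(n)$.

**Lemma 4.** An event that is exponentially likely for $\mathcal G(Q)$ holds whp for $G_\pi$.

*Proof.* Let $\mu,\nu$ be the laws of $G$ and $\mathcal G(P)$. By (2.2), $\mathrm{KL}(\mu\|\nu)=O(n\log(2+\bar d))$. Order the vertex pairs, and write $\mathrm{KL}(\mu\|\nu)=\sum_e\kappa_e$ by the chain rule. Since $\nu$ is a product measure, convexity gives $\mathrm{KL}(\mu_A\|\nu_A)\le\sum_{e\in A}\kappa_e$ for the marginals on any set $A$ of pairs. (This is the usual proof of Shearer's inequality.)

Let $A$ contain each pair independently with probability $\pi$. The percolated graph is a function of $A$ and the edges in $A$. So the laws $\mu',\nu'$ of $G_\pi$ and $\mathcal G(Q)$ satisfy
$$\mathrm{KL}(\mu'\|\nu')\le\pi\,\mathrm{KL}(\mu\|\nu)=o(n),$$
because $\bar d=O(1/\pi)$ and $\pi\to0$. Now apply the entropy inequality $\mu'(\mathcal B)\le(\mathrm{KL}(\mu'\|\nu')+\log2)/\log(1/\nu'(\mathcal B))$ to the complementary event $\mathcal B$. $\square$

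It remains to prove (b) for $\mathcal G(Q)$ with exponential error bounds. The formula is that of [2], but here there need be no limiting kernel, so we need uniform estimates. Let $\varphi(x)=-\log(1-x)$.

**Lemma 5.** Let $Q$ be symmetric and nonnegative, and let $\rho$ be the largest solution of $\varphi(\rho)=Q\rho$. If $\rho\le g<1$ and $\varphi(g)\le Qg+c$ coordinatewise, with $c\ge0$, then
$$\frac1n\sum_i(g_i-\rho_i)\le\Big(\frac2n\sum_i c_i\Big)^{1/3}.$$

*Proof.* Let $\Phi=\mathrm{diag}(\varphi'(\rho_i))$. We claim that $u^{\mathsf T}Qu\le u^{\mathsf T}\Phi u$ for all $u$. Otherwise the Perron–Frobenius theorem gives $y\ge0$, $y\neq0$, with $Qy=\kappa\Phi y$ and $\kappa>1$. Then $\varphi(\rho+sy)\le Q(\rho+sy)$ for small $s>0$. Iterating the monotone map $x\mapsto1-e^{-Qx}$ from $\rho+sy$ gives a solution larger than $\rho$, a contradiction.

Put $u=g-\rho$. Since $\varphi''\ge1$, we have $(\Phi u)_i+u_i^2/2\le(Qu)_i+c_i$. Multiplying by $u_i\le 1$ and summing gives $\sum u_i^3\le2\sum c_i$. Apply Hölder's inequality. $\square$

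**Vertices in large components.** Let $\mathcal T_i$ be the branching process started from type $i$ in which an individual of type $u$ has $\mathrm{Po}(q_{uj})$ children of type $j$. Its survival probability is $\rho_i$. The vector $g_i=1-\mathbb Ee^{-|\mathcal T_i|/k}$ satisfies $\varphi(g)=Qg+1/k$. So Lemma 5 gives
$$\frac1n\sum_i\mathbb P(k<|\mathcal T_i|<\infty)\le\frac{(2/k)^{1/3}}{1-e^{-1}}\le2k^{-1/3}.$$

Explore the component of $i$ in $\mathcal G(Q)$ one pair at a time, stopping once $k+1$ vertices are found. A test with success probability $q$ can be coupled to $\mathrm{Po}(q)$ with error at most $q^2\le\pi q$. The expected sum of $q$ over all tests equals the expected number of successes, which is at most $k$. In $\mathcal T_i$, children of a type already found occur during the exploration with probability $O(k^2\pi)$. Thus
$$\mathbb P(|\mathcal C(i)|>k)=\mathbb P(|\mathcal T_i|>k)+O(k^2\pi).$$

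Let $N_{>k}$ count the vertices in components of order more than $k$. Changing one edge changes it by at most $2k$. The Bernstein form of the bounded differences inequality (see [15]) bounds the probability of a deviation $t$ by $2\exp(-t^2/(8k^2\sum q_{ij}+2kt))$. So for fixed $k$ it is exponentially likely that
$$\Big|N_{>k}-\sum_i\rho_i\Big|\le3k^{-1/3}n. \tag{4.1}$$
Since $C_1+C_2\le N_{>k}+2k$, only a matching lower bound on $C_1$ remains.

**Sprinkling.** Fix $\varepsilon\in(0,1)$. Let $G'=\mathcal G((1-\varepsilon)Q)$, with survival vector $\rho'$. Lemma 5 for $(1-\varepsilon)Q$, with $g=\rho$ and $c=\varepsilon Q\rho$, gives $\sum(\rho_i-\rho'_i)=O(\varepsilon^{1/3}n)$. Add to $G'$ independent arcs $j\to i$ with probabilities $\varepsilon q_{ij}/2$, and forget their directions. The union is stochastically dominated by $\mathcal G(Q)$.

Let $U=\{i:\pi d_i\ge\varepsilon\}$, and let $W\subseteq U$ consist of the vertices in components of $G'$ of order more than $k$. It is exponentially likely that at most $2\varepsilon n$ vertices outside $U$ are non-isolated. By (4.1) for $G'$, it is then exponentially likely that
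$$|W|\ge\sum_i\rho_i-O(\varepsilon^{1/3}+k^{-1/3})n.$$

Condition on $G'$. Suppose that no component of the union contains all but $3\varepsilon n$ vertices of $W$. Then $W$ splits into two sets $A,A'$, each of size at least $\varepsilon n$, with no path between them. At most $2^{n/k}$ splits respect the components of $G'$. Fix one.

By (2.1), some $u\in U$ satisfies $q_{ij}\ge q_{uj}$ for all $i\in U$ and $j\ne i$: take $x_u$ minimal in $U$ along a subsequence of the approximating vectors. So each $j$ sends arcs to both $A$ and $A'$ with probability at least $(1-e^{-y_j})^2$, where $y_j=\varepsilon^2nq_{uj}/4$. These events are independent, and the average of the $y_j$ is at least $\varepsilon^3/4$. The function
$$\psi(y)=-\log\big(1-(1-e^{-y})^2\big)=y-\log(2-e^{-y})$$
is increasing and convex. By Jensen's inequality, the split survives with probability at most $e^{-n\psi(\varepsilon^3/4)}$.

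For large $k$ this beats the factor $2^{n/k}$. So $C_1\ge\sum\rho_i-O(\varepsilon^{1/3})n$ is exponentially likely in $\mathcal G(Q)$. Lemma 4 completes the proof. $\square$

## 5. Proof of Theorem 1(c)

### 5.1 Three classes of vertices

For cutoffs $K$ and $b$, define
$$L=\{v:d_v\le K\},\quad H=[n]\setminus L,\quad B=H\cap[b],\quad M=H\setminus B,\quad\Delta=\max(K,d_{b+1}).$$
We call the vertices of $B$ *hubs*. All other vertices have degree at most $\Delta$.

The sequence $(a_h)_{h\ge1}$ is nonincreasing and summable, so $ha_h\to0$. Hence there is a function $K(b)$ with $b/K(b)\to0$ and $K(b)a_b\to0$. Take $K=K(b)$, and let $b\to\infty$ so slowly that
$$\sum_{v\in L}d_v=\lambda n+o(n),\quad\sum_{u,v\in L}p_{uv}=\sigma n+o(n),\quad\sum_{h\le b}|d_h-a_hn|=o(n),\quad K\Delta=o(n).$$
If $a_1=0$, we instead take $b=0$ and let $K\to\infty$ slowly.

The degrees in $L$ are uniformly integrable. Also $|H|=O(n/K)$, so only $b|H|=o(n)$ edges can join $B$ to $H$. Put $r_v=|N(v)\setminus B|$ for $v\notin B$. Then, deterministically,
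$$\Lambda:=\sum_{v\in L}r_v=a_0n+o(n),\qquad\text{and likewise}\qquad\sum_{u\in L,\ i\notin B}p_{ui}=a_0n+o(n). \tag{5.1}$$
In particular $0\le\sigma\le a_0$.

Let $Y=e(G[L])$. For $h\in H$ let $\ell_h=|N(h)\cap L|$, and write $\ell(A)=\sum_{h\in A}\ell_h$. Thus $2Y+\ell(M)=\Lambda$.

### 5.2 Edges to hubs

**Lemma 6.** If $a_0>0$, the weights $w$ required after (1.1) exist and are unique. The empirical law of $(d_v,r_v)_{v\in L}$ converges in probability to the law of $(D,R)$.

*Proof.* The *type* of $v\in L$ is $(d_v,N(v)\cap B)$. Let $n\nu_n(j,S)$ be the number of vertices of type $(j,S)$. For a measure $\nu$ on types, put
$$f_h(\nu)=\sum_{(j,S):\,h\notin S}(j-|S|)\nu(j,S).$$

At most $n\sum_{h>k}a_h+o(n)$ vertices have a neighbour in $B\setminus[k]$. With uniform integrability, this makes $\nu_n$ tight for the norm $\sum(1+j)|\nu(j,S)|$. Let $\nu$ be any subsequential limit in law. Almost surely, under $\nu$ we have $j\sim D$, the event $h\in S$ has probability $a_h$, and $j-|S|$ has mean $a_0$.

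*A balance equation.* We claim that almost surely, for $h\notin S$ and $|S|<j$,
$$\nu(j,S\cup\{h\})\,f_h(\nu)=(j-|S|)\,\nu(j,S)\,a_h. \tag{5.2}$$
This is trivial if $a_h=0$, so let $a_h>0$.

A forward move chooses $v$ of type $(j,S\cup\{h\})$, a vertex $u\in L\setminus N(h)$, and $y\in N(u)\setminus(B\cup N[v])$. It replaces $vh,uy$ by $vy,uh$. The inverse move chooses $v$ of type $(j,S)$, a vertex $y\in N(v)\setminus B$, and $u\in (L\cap N(h))\setminus N[y]$.

Since $\Delta=o(n)$, the numbers of forward and inverse moves, divided by $n^2$, equal the two sides of (5.2) for $\nu_n$ up to a uniform $o(1)$. Let $Z$ be the difference of these two sides. It is bounded, and a move changes it by $O(K/n)$. Counting all moves with weight $Z$, once from each end, gives $\mathbb EZ^2=o(1)$. This proves (5.2).

*Solving the equation.* By dominated convergence $f_h(\nu)\to a_0>0$ as $h\to\infty$. So $I=\{h:f_h(\nu)=0\}$ is finite, and the weights $w_h=a_h/f_h(\nu)$, $h\notin I$, are summable. Iterating (5.2) gives
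$$\nu(j,S)=\nu(j,S\cap I)\,(j-|S\cap I|)_{|S\setminus I|}\prod_{h\in S\setminus I}w_h .$$
By the definition of $I$, a type of positive mass with $|S|<j$ has $S\supseteq I$. Applying this to $(j,S\cap I)$ shows that $|S\cap I|=\min(j,|I|)$ for $\nu$-almost every type. Since $a_0>0$, it also shows that $\nu(j,I)>0$ for some $j>|I|$.

For any finite set $A$ we have $|S\cap A|\le\min(j,|A|)$, and so $\sum_{h\in A}a_h\le\mathbb E\min(D,|A|)$. Equality holds for $A=I$. The type $(j,I)$ shows that equality forces $A\subseteq I$. Since $a_h$ is nonincreasing, it follows that $I=[J]$. Hence $T=S\setminus I$ has the law (1.1), with the required marginals.

*Uniqueness.* Any admissible $w$ satisfies $a_h=w_h\mathbb E[R;h\notin T]$. These expectations are positive and tend to $\mathbb ER=a_0$. So for two admissible $w,w'$, the numbers $c_h=\log(w_h/w'_h)$, taken over $h$ with $a_h>0$, are bounded.

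The log-likelihood ratio of the two laws of $(D,T)$ is $\sum_{h\in T}c_h+c'(D)$, where $c'(j)=O(j)$. It has the same mean under both laws. So their two relative entropies sum to zero, the laws agree, and $w=w'$. $\square$

### 5.3 A pairing model

Assume $a_0>0$. Condition on the edges meeting $B$ and on $\Gamma=G[M]$. This fixes $Y$, all $r_v$ and all $\ell_h$.

Give each $v\in L$ a set of $r_v$ *slots*. Create $\Lambda$ *positions*: $\ell_h$ positions labelled $h$ for each $h\in M$, and $Y$ pairs of positions. A uniform bijection from slots to positions defines the remaining edges as a multigraph. Each simple outcome arises from the same number of bijections. So if $s_\Gamma$ is the probability of simplicity, the number of graphs that extend the conditioned data is
$$\frac{\Lambda!\,s_\Gamma}{2^YY!\prod_{h\in M}\ell_h!\prod_{v\in L}r_v!}. \tag{5.3}$$

Uniformly in the conditioned data,
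$$s_\Gamma\ge e^{-o(n)}. \tag{5.4}$$
Indeed, each loop or double edge is an event prescribing the positions of two or four slots. The events involving a given slot, or a given position, have total probability $O(K\Delta/n)=o(1)$. For a uniform bijection, joining two such events when they share a slot or position gives a negative dependency graph [13]. The lopsided local lemma, with weights $2\mathbb P(A)$, gives $s_\Gamma\ge\prod_A(1-2\mathbb P(A))=e^{-O(K\Delta)}$.

So, as in [3], events that are exponentially likely in the pairing model hold whp in $G$.

### 5.4 The number of edges in $L$

**Lemma 7.** We have $2Y=\sigma n+o_p(n)$. If $\sigma=\lambda>0$, then $\bar d\to\lambda$.

*Proof.* If $\sigma=0$, then $Y$ has mean $o(n)$ in $\mathcal G(P)$. So it exceeds $\varepsilon n$ there with probability $e^{-\omega(n)}$, and (2.2) gives the claim.

Let $\sigma>0$. By (2.1), choose $x$ with $\sum_{i,j}|p^x_{ij}-p_{ij}|\le1$.

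*Estimates on $x$.* Fix $K_0$ with $\sum_{d_u,d_v\le K_0}p^x_{uv}\ge\sigma n/2$ for large $n$. Pairs with both $x_u^2,x_v^2<\sigma/(4n)$ contribute at most $\sigma n/4$. Each row involved sums to at most $K_0+1$. Hence $\Omega(n)$ vertices $u$ have $x_u^2\ge\sigma/(4n)$. Summing row $i$ over these vertices, and using $\Delta=o(n)$, gives
$$x_i=O\big((d_i+1)/\sqrt n\big)\qquad(i\notin B).$$
So $\sum_{i\notin B}x_i=O(\sqrt n)$. Also $p^x_{ui}=(1+o(1))x_ux_i$ uniformly for distinct $u\in L$ and $i\notin B$.

Put $t=\sum_{u\in L}x_u$. For $h\in M$, put $\mu_h=tx_h$ and $\delta_h=\sum_{h'\in M\setminus\{h\}}p^x_{hh'}$. By (5.1) and $b+1=o(K)$,
$$t^2=\sigma n+o(n),\qquad\Lambda=t^2+\sum_{h\in M}\mu_h+o(n),\qquad r_h=\delta_h+\mu_h+o(d_h), \tag{5.5}$$
uniformly in $h\in M$. Moreover $d_h-b-1\le x_h\sum_{i\notin B}x_i=O(\mu_h)$, so $\mu_h\ge cd_h$ for some fixed $c\in(0,1)$.

If $\sigma=\lambda$, then $B=\emptyset$ and $\sum\mu_h=o(n)$. So $\sum_{h\in H}d_h=o(n)$, which is the second assertion.

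*An independent model.* Condition on the edges meeting $B$. Take, independently, a graph $\Gamma^*$ on $M$ with edge probabilities $p^x$, variables $\ell_h^*\sim\mathrm{Po}(\mu_h)$, and $Y^*\sim\mathrm{Po}(t^2/2)$. Let $\mathcal E$ be the event that
$$\deg_{\Gamma^*}(h)+\ell_h^*=r_h\ \text{ for all }h\in M,\qquad 2Y^*+\sum_h\ell_h^*=\Lambda .$$
An outcome in $\mathcal E$ has probability proportional to $t^\Lambda\prod x_h^{r_h}/(2^{Y^*}Y^*!\prod\ell_h^*!)$, and the numerator is constant. By (5.3) and (5.4), the law of $\Gamma$ is within a factor $e^{o(n)}$ of the law of $\Gamma^*$ given $\mathcal E$. The event $|Y^*-t^2/2|\le\varepsilon n$ is exponentially likely. So it suffices to show that $\mathbb P(\mathcal E)\ge e^{-o(n)}$.

By (5.5) and Markov's inequality, $\mathbb P(\deg_{\Gamma^*}(h)\le r_h)\ge c/2$. By Harris's inequality, this holds for all $h$ simultaneously with probability at least $(c/2)^{|M|}=e^{-o(n)}$.

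For fixed $\varepsilon>0$, the bound $\sum_h|\deg_{\Gamma^*}(h)-\delta_h|\le\varepsilon n$ is exponentially likely. This follows from Bernstein's inequality and a union bound over the $2^{|M|}$ choices of signs.

Hence, with probability at least $e^{-o(n)}$, the numbers $l_h=r_h-\deg_{\Gamma^*}(h)$ satisfy $0\le l_h\le d_h$ and $\sum|l_h-\mu_h|=o(n)$. Then $y=(\Lambda-\sum l_h)/2$ is an integer, because $\Lambda+\sum_Mr_h$ is even. By (5.5), $y=t^2/2+o(n)$.

Stirling's formula gives $\mathbb P(\mathrm{Po}(\mu)=l)\ge e^{-(l-\mu)^2/\mu}/(e\sqrt{l+1})$. We have $|l_h-\mu_h|=O(\mu_h)$ and $\sum_{h\in M}\log(d_h+1)=o(n)$. So the probability that $Y^*=y$ and all $\ell_h^*=l_h$ is $e^{-o(n)}$, as required. $\square$

### 5.5 The local limit

Let $\mathcal T$ be the following marked tree. The root has a mark distributed as $(D,X)$ and has $X$ children. Every other vertex has an independent mark from this law, size-biased by $X$, and has $X-1$ children. Each vertex also carries $D-X$ *outer edges*, which represent edges to $H$.

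**Lemma 8.** The graph $G[L]$, with $v$ marked by its degrees in $G$ and in $G[L]$, converges locally in probability to $\mathcal T$. If $a_1=0$, then for all but $o_p(n)$ balls of any fixed radius in $G[L]$, the edges from the ball to $H$ have distinct ends in $H$.

*Proof.* If $a_0=0$, this follows from (5.1). Otherwise use the pairing model. By Skorokhod's representation, we may treat the conditioned data as deterministic and satisfying the limits in Lemmas 6 and 7.

Explore from a random root. Each of the first $O(1)$ slots examined lies in a pair with conditional probability $\sigma/a_0+o(1)$. Its partner is then a uniform unused slot. By uniform integrability, the partner belongs whp to a new vertex, whose law tends to that of $(D,R)$ size-biased by $R$. Two examined slots get the same label with probability $O(\Delta/n)$. Binomial thinning commutes with size-biasing, so the expected counts of balls are as claimed.

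The count of a fixed marked ball, with or without the distinctness requirement, changes by $O(1)$ under a transposition of two slots. Azuma's inequality gives exponential concentration, and (5.4) transfers the result to $G$. $\square$

### 5.6 Connecting the vertices of large degree

**Lemma 9.** If $\sigma<\lambda$, some open component $\mathcal C$ has $\ell(H\setminus\mathcal C)=o_p(n)$.

*Proof.* Write $h\sim h'$ if an open path inside $H$ joins $h$ and $h'$.

*Step 1: non-adjacent pairs.* We show that
$$\mathbb E\sum_{h,h'\in H:\ h\not\sim h',\ hh'\notin G}\ell_h\ell_{h'}=o(n^2). \tag{5.6}$$
Here a configuration consists of $G$ and the states of the edges inside $H$. The sum counts pairs of edges $uh,u'h'$ with $u,u'\in L$. Only $O(nK^2)$ of these have $u'\in N[u]$.

For each of the others, replace the two edges by $uu'$ and an open edge $hh'$. This multiplies the probability of the configuration by $\pi_n$. The new edge $hh'$ is a bridge of the open graph on $H$, so each configuration arises in at most $2|H|\cdot2m=o(n^2)$ ways. This proves (5.6).

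*Step 2: adjacent pairs in $M$.* Let $W=\sum d_hd_{h'}$, summed over ordered adjacent pairs $h,h'\in M$ with $h\not\sim h'$. Sample $s$ vertices independently with probabilities $d_i/2m$. For fixed $s$, whp no vertex of $M$ is sampled twice. Applying (3.1) to the subgraph induced by the sampled vertices of $M$ gives
$$\binom s2\frac{\mathbb EW}{(2m)^2}\le \frac s{\pi_n}+o(1).$$
Letting $s\to\infty$ shows that $\mathbb EW=o(n^2)$.

*Step 3: the case $\gamma:=a_0-\sigma>0$.* By Lemma 7, $\ell(M)=\gamma n+o_p(n)$. By Steps 1 and 2, some $\sim$-class $\mathcal K$ has $\ell(M\setminus\mathcal K)=o_p(n)$.

Fix $h$ with $a_h>0$, so that $\ell_h=\Omega(n)$. On the event $h\notin\mathcal K$, (5.6) gives $\ell(M\setminus N(h))=o_p(n)$. Given $G$, the $\ell$-weight of the open neighbours of $h$ in $M$ has variance $O(n\Delta)=o(n^2)$. So on this event that weight is $\pi\gamma n+o_p(n)$, and whp one of these neighbours lies in $\mathcal K$. Thus $h\in\mathcal K$ whp.

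Since $\ell(B\setminus[k])\le n\sum_{h>k}a_h+o(n)$ for every fixed $k$, the lemma follows in this case.

*Step 4: the case $\gamma=0$.* Now $\ell(M)=o_p(n)$ and $a_1>0$. Fix $h\ge2$ with $a_h>0$. It suffices to show that $|N(1)\cap N(h)|\to\infty$ in probability, since then $1$ and $h$ are whp joined by an open path. By condition 1, the set $V_2=\{v:d_v\ge2\}$ has size tending to infinity. Fix $k$.

(i) *Whp $|N(1)\cap V_2|>k$.* In a graph where this fails, choose $v\in V_2\setminus N[1]$, a neighbour $y$ of $v$, and a vertex $u\in N(1)$ of degree one. Replace $vy,1u$ by $1v,yu$. There are at least $(|V_2|-k-1)(d_1-k)$ choices, and each resulting graph arises in at most $(k+1)2m$ ways. The ratio tends to infinity.

(ii) *Whp, if $|N(1)\cap N(h)|\le k$, then $|N(y)\cap N(h)|\le d_h/2$ for every $y\ne h$.* Only $O(1)$ vertices $y$ have $d_y>d_h/2$. Fix one, with $y\notin\{1,h\}$. Condition on the edges not meeting $\{1,y\}$, and on whether $1y$ is an edge.

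The other vertices with exactly one neighbour in $\{1,y\}$ are then split uniformly at random between $1$ and $y$. Vertex $1$ receives at least half of them, since $d_1\ge d_y$. Suppose that at least $d_h/2-1$ vertices of $N(h)\setminus\{1,y\}$ have a neighbour in $\{1,y\}$. Then hypergeometric concentration gives $|N(1)\cap N(h)|\ge d_h/8$ whp. This proves (ii).

(iii) Consider a graph with $|N(1)\cap N(h)|\le k$, with $|N(1)\cap V_2|\ge s$, and with the conclusion of (ii). Choose
$$v\in (N(1)\cap V_2)\setminus N[h],\qquad y\in N(v)\setminus\{1\},\qquad u\in N(h)\setminus(N[y]\cup\{1\}).$$
Replace $vy,hu$ by $hv,yu$. There are at least $(s-k-1)(d_h/2-2)$ choices. Afterwards $v$ is one of at most $k+1$ common neighbours of $1$ and $h$, so each resulting graph arises in at most $(k+1)2m$ ways.

With (i) and (ii), this gives $\limsup\mathbb P(|N(1)\cap N(h)|\le k)=O((k+1)/(s-k-1))$. Let $s\to\infty$. $\square$

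### 5.7 Conclusion

Open each edge of $\mathcal T$, including the outer edges, with probability $\pi$. Call a branch *dead* if its first edge is closed, or leads to a finite open cluster with no open outer edge. For $\sigma>0$, the probability that a branch is dead is the least fixed point of $z\mapsto1-\pi+\pi F'(z)/\sigma$, namely $\zeta$. So the root cluster is finite and has no open outer edge with probability $F(\zeta)$. This is also true when $\sigma=0$.

By Lemma 8 and Chebyshev's inequality given $G$, the proportion of vertices whose open component avoids $H$ and has order at most $k$ converges in probability. Its limit increases to $F(\zeta)$ as $k\to\infty$. Hence
$$C_1+C_2\le\chi n+o_p(n). \tag{5.7}$$

*Suppose that $\sigma=\lambda$.* If $\lambda=0$, then $\chi=0$. Otherwise $X=D$, and $\bar d\to\lambda$ by Lemma 7. If $\mathbb P(D\ge3)>0$, then (BR) and monotonicity in $\pi$ give the matching lower bound. If $\mathbb P(D\ge3)=0$, the fixed point map is affine, fixes 1, and has slope less than 1 by condition 2. Then $\zeta=1$ and $\chi=0$.

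*Suppose that $\sigma<\lambda$.* We claim that an infinite open cluster in $\mathcal T$ almost surely has an open outer edge. We may assume that $\mathbb P(X\ge2)>0$, as otherwise $\mathcal T$ is finite. Then $\mathbb P(1\le X<D)>0$:

- if $J\ge1$, this follows from $X\le D'$;
- if $J=0$ and $a_1>0$, take $T=\{1\}$;
- if $a_1=0$, use $0<\sigma/a_0<1$.

So each newly explored vertex independently has an open outer edge with a fixed positive probability. This proves the claim.

Consequently, the proportion of vertices of $L$ joined to $H$ by an open path of length at most $k$ converges in probability to a limit that increases to $\chi$ as $k\to\infty$. Take $\mathcal C$ from Lemma 9. Only $o_p(n)$ vertices of $L$ have a neighbour in $H\setminus\mathcal C$. By uniform integrability, only $o_p(n)$ vertices lie within distance $k$ of these in $G[L]$. Thus $|\mathcal C|\ge\chi n-o_p(n)$. With (5.7), this proves Theorem 1(c). $\square$

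## 6. Proof of Theorem 2

### Site percolation

Let $G'$ be the graph induced by the retained vertices. Given its vertex set and its degrees, $G'$ is uniform.

Suppose that $\bar d\to\infty$. Given $G$, the number of edges of $G'$ has mean $\pi^2m$ and variance at most $\sum d_i^2=o(m^2)$. So (3.3), with percolation probability 1, shows that all but $o_p(n)$ non-isolated vertices of $G'$ lie in one component.

The number of isolated vertices of $G'$ is $\pi\sum(1-\pi)^{d_i}+o_p(n)$. Indeed, for fixed $s$, vertices of degree more than $s$ contribute at most $(1-\pi)^sn$ in mean. The indicator for each other vertex is independent of all but $(s+1)(d_1+1)=o(n)$ of the rest. This gives the first formula.

Now let the degrees be sparse convergent. Given that the root is retained, its cluster in $\mathcal T$ has the same law for site percolation as for bond percolation, when outer edges are given distinct ends. Lemma 8 provides this distinctness. Local counts still concentrate, because $d_1=o(n)$. So (5.7) holds with $\pi\chi$ in place of $\chi$.

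If $\sigma=\lambda$, the lower bound is either trivial, or follows from (BR) applied to $G'$ with percolation probability 1. Here the degrees of $G'$ converge in law and in mean to $\mathrm{Bi}(D,\pi)$.

If $\sigma<\lambda$, repeat Step 1 of Lemma 9 for retained $h,h'$, with $\sim$ meaning connectivity in $G'[H]$. Retained vertices in different classes are automatically non-adjacent. So one class carries all but $o_p(n)$ of the $\ell$-weight of the retained part of $H$. Section 5.7 now applies unchanged.

### The $k$-core

Here $B=\emptyset$ and $H=M$. Let $\mathcal K$ be the $k$-core of $G_\pi[H]$.

Call an edge of a graph *loose* if it has an end outside the $(k+1)$-core. A graph on $s$ vertices has at most $ks$ loose edges. An edge added at a vertex outside the $k$-core is loose in the new graph. So (3.1) and Steps 1 and 2 of Lemma 9 can be repeated, losing a factor $k$, with loose edges in place of bridges and with "$h\ne h'$ both lie outside $\mathcal K$" in place of $h\not\sim h'$. Since $\sum\ell_h^2=o(n^2)$, this gives $\ell(H\setminus\mathcal K)=o_p(n)$.

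For $A\subseteq H$, let $\mathrm{Core}(A)$ be the largest subset of $L$ in which every vertex has at least $k$ open edges to $\mathrm{Core}(A)\cup A$. The part of the $k$-core in $L$ lies between $\mathrm{Core}(\mathcal K)$ and $\mathrm{Core}(H)$. We compute both sizes with the process of Janson and Luczak [10].

Condition on $G[H]$ and its open edges, and let $A\in\{\mathcal K,H\}$. In the pairing model, open each labelled position and each pair with probability $\pi$. A slot is *supported* if it occupies an open position with label in $A$. It is initially *alive* if it occupies an open pair. Reveal which slots are supported and which are alive. The matching of the alive slots is still uniform.

Put $\alpha=\pi(1-\theta)$ and $\beta=\pi\theta$. By Azuma's inequality, it is exponentially likely that the vertex statistics are close to those obtained by making each slot independently supported with probability $\alpha$ and alive with probability $\beta$. If $\beta=0$, then $\hat p=\pi$ and the result follows. So assume $\beta>0$.

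Give the alive slots independent $\mathrm{Exp}(1)$ lifetimes. Call a vertex *heavy* while it has at least $k$ slots that are alive or supported. Repeatedly kill an alive slot at a non-heavy vertex, and pair it with the next slot that dies spontaneously. Stop when there is no slot to kill. The heavy vertices then form $\mathrm{Core}(A)$.

At time $t$, put $s=e^{-t}$ and $p=\alpha+\beta s$. Up to the stopping time, the numbers of alive slots, of alive slots at heavy vertices, and of heavy vertices, divided by $n$, are close to
$$\lambda\beta s^2,\qquad\frac{\beta s}p\,\mathbb E[D_p;D_p\ge k],\qquad\mathbb P(D_p\ge k).$$
For the first count, half the number of alive slots is bounded above and below, up to an additive 1, by pure death processes of rate 2. The other two depend only on the independent lifetimes, since slots at heavy vertices are never killed deliberately. Hoeffding's inequality, truncation of the degrees and monotonicity in $t$ show that, for each $\varepsilon>0$, it is exponentially likely that all errors stay below $\varepsilon$.

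The first quantity minus the second equals $-(s/p)\Psi(p)$. Since $\Psi(\alpha)\ge0$ and $\Psi(p)\le\lambda p(\pi-p)$, we have $\alpha\le\hat p\le\pi$, and $\Psi<0$ on $(\hat p,1]$. So the process does not stop until $p$ is close to $\hat p$.

If $\hat p>\alpha$, the process must stop near $\hat p$, because $\Psi>0$ just below $\hat p$. If $\hat p=\alpha$, the vertices with at least $k$ supported slots stay heavy, which gives the matching lower bound. In both cases it is exponentially likely that $|\mathrm{Core}(A)|/n$ is close to $\mathbb P(D_{\hat p}\ge k)$. By (5.4), the same holds whp in $G$. $\square$
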